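\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mtt}{\mathtt}
\newcommand{\mbf}{\mathbf}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\mathrm t}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Ramsey properties for Grassmannians: a short proof]
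{A short proof of the Ramsey properties for Grassmannians over $\R$, $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct, self-contained proof of the factorization theorems of
Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo for Lipschitz colorings of
Grassmannians and matrices over $\R$ and $\C$, for all the $p$-norms with
$1\le p\le\infty$, $p\ne4,6,8,\dots$. It consists of an explicit symmetrizing
embedding and a variance estimate, and it uses no Fra\"iss\'e limits, no extreme
amenability and no earlier Ramsey theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of R.~L.~Graham, K.~Leeb and B.~L.~Rothschild \cite{GLR} says that a
finite coloring of the $k$-dimensional subspaces of a large vector space over a
finite field is constant on the subspaces of some $m$-dimensional space. A metric
counterpart for $\F=\R,\C$ was found by D.~Barto\v{s}ov\'a, J.~Lopez-Abad,
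M.~Lupini and B.~Mbombo \cite{BLLM}. Here a Lipschitz coloring of the
$k$-dimensional subspaces of $\ell_p^n$ may depend on their isometry type, and the
result is that nothing else matters: if $p\ne4,6,8,\dots$ and $n$ is large, then
on some isometric copy of $\ell_p^m$ the coloring is, up to $\vep$, a
$1$-Lipschitz function of the isometry type. There are parallel statements for
$n\times k$ matrices and for $n\times n$ matrices of rank $k$. These are the three
main results of \cite{BLLM}, and we reprove all of them in
Theorem~\ref{main}.

The proof in \cite{BLLM} derives them from a general criterion, the steady
approximate Ramsey property, which we shall neither use nor reprove. One passes to
a Fra\"iss\'e limit, applies the extreme amenability of its isometry group,
identifies the orbit spaces, and returns to finite dimensions with an ultrafilter.
That the $p$-norms satisfy the criterion is imported from other work. For
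$p<\infty$ it rests on the theorems of M.~Gromov and V.~Milman \cite{GM} and of
T.~Giordano and V.~Pestov \cite{GP}, and on the approximate equimeasurability
principle of V.~Ferenczi, J.~Lopez-Abad, B.~Mbombo and S.~Todorcevic \cite{FLMT}.
For $p=\infty$ it is proved in \cite{BLLM2} from the dual Ramsey theorem \cite{GR}.

We replace all of this by two finite-dimensional facts. The first is
\emph{symmetrization}: there is one isometric embedding $J:\ell_p^m\to\ell_p^N$
such that, whenever two matrices $A,B$ induce almost the same norm, an isometry of
$\ell_p^N$ carries $JA$ close to $JB$. For $p=\infty$, the rows of $J$ list a net of
the dual ball with geometric multiplicities, and the isometry comes from Hall's
marriage theorem. For finite $p\ne2$, $J$ is the tensor product with a multiple of
the vector $(i^{-1/p})_{i\le T}$. The second fact is \emph{concentration}: a
coloring hardly distinguishes $R$ from $Rh$, where $h$ is an isometry of $\ell_p^N$
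and $R$ is a suitable embedding made of many independently rotated copies of
$\ell_p^N$. Apart from textbook results, everything is proved below.

Several of the ideas are borrowed. Making partial isometries almost extend to a
compact group, and then using concentration in a power of that group, is Pestov's
method for the Urysohn space \cite{Pe}; see also \cite{GM,Gl,GP}. The vector
$(i^{-1/p})_i$ and Lemma~\ref{embezzle} are the $\ell_p$ version of the embezzling
states of W.~van Dam and P.~Hayden \cite{vDH}; the spread vectors of \cite{MR},
which appear in \cite{FLMT}, are a related device. Lemma~\ref{fourier} is a dual
form of the classical Fourier-analytic injectivity of the cosine transform (see
\cite{Ko}), which is closely tied to the Plotkin--Rudin equimeasurability theorem
(see \cite{Ru}). The distribution of mass over projective space is also used, together
with that theorem, by R.~Xie and X.~Zhao \cite{XZ}. Nets of the dual ball ordered by
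norm occur in \cite{BLLM2}. We have not found elsewhere the matching argument for
$p=\infty$, which is what brings that case within reach of concentration.

In Section~\ref{statements} we state the theorem in a form that covers the three
kinds of colorings at once. Section~\ref{proofs} contains symmetrization,
concentration and the deduction of the theorem, in this order.

\section{Matrices and Grassmannians over $\R$, $\C$}\label{statements}

Throughout, we fix $\F\in\{\R,\C\}$, an integer $k\ge1$, and $1\le p\le\infty$ with
$p\ne4,6,8,\dots$. Let $E=\bigcup_n\ell_p^n$ be the space of finitely supported
sequences with the $p$-norm, and let $(u_j)_{j\ge0}$ be its unit basis. Matrices are
padded with zeros when necessary, and $\|A\|$ is the operator norm for the
$p$-norms. We write $M_{n,k}^k$ for the $n\times k$ matrices of rank $k$, and
$\mc E_{n,m}$ for the matrices of linear isometric embeddings
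$\ell_p^m\to\ell_p^n$. A \emph{coloring} is a $1$-Lipschitz map into a compact metric
space.

The set $\mc N_k$ of norms on $\F^k$ carries the metric
$\omega(\mtt m,\mtt n):=\sup_{z\ne0}|\log(\mtt m(z)/\mtt n(z))|$. Its bounded subsets
are totally bounded, by the Arzel\`a--Ascoli theorem. Each $A\in M_{n,k}^k$ induces
the norm $\nu(A)(z):=\|Az\|_p$, and $\mc N_k(E)$ is the set of all norms obtained in
this way.

\subsection{The statements}
Each of the following three settings consists of a metric space $(X,d)$ of objects,
$X=\bigcup_nX_n$, a metric space $(Q,\omega)$ of \emph{types}, a surjection
$\pi:X\to Q$, and a number $s\in\{1,2\}$. Every $R\in(\mc E_{n,m})^s$ gives a map
$x\mapsto Rx$ from $X_m$ to $X_n$ that preserves distances and types.

\subsubsection{Full rank matrices}
Here $X_n=M_{n,k}^k$, $d(A,B)=\|A-B\|$, $Q=\mc N_k(E)$, $\pi=\nu$ and $s=1$, and $R$
acts by multiplication. For $\lambda\ge1$ let $Q(\lambda)$ be the bounded set of those
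$\mtt m\in Q$ with $\omega(\mtt m,\|\cdot\|_p)\le\log\lambda$. Its preimage in $X_n$
is the set $M_{n,k}^k(\lambda)$ of matrices such that
$\lambda^{-1}\|z\|_p\le\|Az\|_p\le\lambda\|z\|_p$ for all $z$.

\subsubsection{Grassmannians}
Here $X_n=\Gr(k,\F^n)$, and $d$ is the gap metric, that is, the Hausdorff distance in
$E$ between unit balls. The space $Q=\mc B_k(E)$ is the quotient of $\mc N_k(E)$ by
the action $\mtt m\mapsto\mtt m\circ\Delta^{-1}$ of $\GL(\F^k)$. Its quotient metric
$\omega$ is half the Banach--Mazur metric. The type $\pi(W)$ is the isometry class of
$W$, $s=1$, and $RW$ is the image of $W$ under $R$. By Auerbach's lemma, every class
contains a norm lying between $\|\cdot\|_\infty$ and $\|\cdot\|_1$, so $Q$ is bounded.

\subsubsection{Square matrices}
Here $X_n$ is the set of $n\times n$ matrices of rank $k$, viewed as operators
$E^*\to E$, and $d$ is given by the corresponding operator norm. Each $A\in X_n$
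factors as $BC^\tr$ with $B,C\in M_{n,k}^k$, uniquely up to
$(B,C)\mapsto(B\Delta^{-1},C\Delta^\tr)$ with $\Delta\in\GL(\F^k)$. Accordingly,
$Q=\mc D_k(E)$ is the quotient of $\mc N_k(E)^2$ by the action
$(\mtt m,\mtt n)\mapsto(\mtt m\circ\Delta^{-1},\mtt n\circ\Delta^\tr)$, and
$\pi(A)=[(\nu(B),\nu(C))]$. We write $\omega$ both for the sum metric on pairs of
norms and for its quotient. Now $s=2$, and $(R_0,R_1)$ sends $A$ to $R_0AR_1^\tr$.
This preserves $d$, because $R_1^\tr$ maps the dual unit ball onto the dual unit
ball.

Let $Q(\lambda)$ consist of the classes with $\omega(\mtt m,\mtt n^*)\le\log\lambda$,
where $\mtt n^*$ is the dual norm. This set is bounded: we may take $\mtt m$ between
$\|\cdot\|_\infty$ and $\|\cdot\|_1$, and then so is $\mtt m^*$, while
$\omega(\mtt m^*,\mtt n)\le\log\lambda$. Since $C^\tr$ maps $\Ball(E^*)$ onto the unit
ball of $\nu(C)^*$, the preimage of $Q(\lambda)$ in $X_n$ is the set $M_n^k(\lambda)$
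of matrices such that
$\lambda^{-1}\Ball(\im A)\subseteq A(\Ball(E^*))\subseteq\lambda\Ball(E)$.

\medskip
In each setting, the \emph{extrinsic distance} between two types is
\[
\partial(q,q'):=\inf\{d(x,y)\,:\,x,y\in X,\ \pi(x)=q,\ \pi(y)=q'\}.
\]
These are the functions $\partial_{E_k,E}$, $\gamma_{k,E}$ and $\mathfrak d_{k,E}$ of
\cite{BLLM}. The word ``bounded'' will always refer to $\omega$.

\begin{theorem}[Factorization of colorings over $\R$, $\C$]\label{main}
In each of the three settings the following hold.
\begin{enumerate}[i)]
\item $\partial$ is a metric on $Q$. It induces the same topology as $\omega$, and it
is uniformly equivalent to $\omega$ on bounded sets.
\item For every bounded $Q_0\subseteq Q$, $m\ge k$, $\vep>0$ and compact metric space
$(K,d_K)$ there is $n$ with the following property. For every coloring
$c:X_n\cap\pi^{-1}(Q_0)\to K$ there are $R\in(\mc E_{n,m})^s$ and a coloring
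$\widetilde c:(Q_0,\partial)\to K$ such that
\[
d_K\big(c(Rx),\widetilde c(\pi(x))\big)\le\vep
\quad\text{for all }x\in X_m\cap\pi^{-1}(Q_0).
\]
\end{enumerate}
\end{theorem}

For Grassmannians, take $Q_0=Q$ and $V=R(\F^m)$. Then $V$ is isometric to $\ell_p^m$,
and $c$ is within $\vep$ of $\widetilde c\circ\pi$ on $\Gr(k,V)$. For matrices, take
$Q_0=Q(\lambda)$. This gives Theorems 2.7, 2.13 and 2.22 of \cite{BLLM} (in the
numbering of the 2019 preprint). For matrices the conclusion is stated there with
$<\lambda$ in place of $\le\lambda$, and follows by restriction.

\subsection{Coordinates}
We describe objects by $s$-tuples $\mbf A$ of full rank matrices, through the
surjection $\Phi$ given in the three settings by
\[
\Phi(A)=A,\qquad\Phi(A)=\im A,\qquad\Phi(B,C)=BC^\tr.
\]
Products and $\nu$ are applied to tuples componentwise, and the norm of a tuple is the
maximum of the norms of its components. Thus $R\,\Phi(\mbf A)=\Phi(R\mbf A)$, and
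$\Phi(\mbf A)\in X_n$ exactly when $\mbf A\in(M_{n,k}^k)^s$. Since $\nu$ commutes with
the actions of $\GL(\F^k)$, we have the following lifting property:
\begin{equation}\label{lift}
\text{every representative of the class $\pi(x)$ equals $\nu(\mbf A)$ for some
$\mbf A$ with $\Phi(\mbf A)=x$.}
\end{equation}
Let $P(\mu):=\bigcup_n(M_{n,k}^k(\mu))^s$. By \eqref{lift}, for every bounded
$Q_0\subseteq Q$ there is $\mu\ge1$ such that
\begin{equation}\label{bounded}
\pi^{-1}(Q_0)\subseteq\Phi(P(\mu)).
\end{equation}
The next lemma is the only place where the three settings need separate arguments.

\begin{lemma}\label{perturb}
Let $\mu\ge1$.
\begin{enumerate}[a)]
\item $\Phi$ is Lipschitz on $P(\mu)$.
\item For every $\vep>0$ there is $\delta>0$ such that, if $\mbf A\in P(\mu)$,
$y\in X$ and $d(\Phi(\mbf A),y)\le\delta$, then $y=\Phi(\mbf B)$ for some $\mbf B$
with $\|\mbf A-\mbf B\|\le\vep$.
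\end{enumerate}
\end{lemma}

\begin{proof}
For full rank matrices there is nothing to prove.

\emph{Grassmannians.} a): If $\|Az\|_p\le1$, then
$\|Az-Bz\|_p\le\eta:=\mu\|A-B\|$, so $Bz/(1+\eta)$ is a point of $\Ball(\im B)$ within
$2\eta$ of $Az$. The same holds with $A$ and $B$ exchanged.
b): Choose $Bu_j\in y$ within $\mu\delta$ of $Au_j$ for each $j<k$. Then
$\|A-B\|\le k\mu\delta$. When this is less than $1/\mu$, $B$ is injective, so
$\im B=y$.

\emph{Square matrices.} a): $\Phi$ is bilinear, and
$\|BC^\tr\|_{E^*,E}\le k\|B\|\|C\|$.
b): Let $\mbf A=(B,C)$ and $x=BC^\tr$. By the Hahn--Banach theorem, $B$ and $C$ have
left inverses $\beta$ and $\gamma$ whose rows have norm at most $\mu$ in $E^*$. Then
$x\gamma^\tr=B$, $(\beta x)^\tr=C$ and $\beta x\gamma^\tr=\mathrm{Id}$. Hence
$B':=y\gamma^\tr$, $(\beta y)^\tr$ and $D:=\beta y\gamma^\tr$ are within $O(\delta)$ of
$B$, $C$ and $\mathrm{Id}$, with constants depending only on $k$ and $\mu$. For small
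$\delta$, the matrix $D$ is invertible and $C':=(D^{-1}\beta y)^\tr$ is within
$O(\delta)$ of $C$. As $\beta B'=D$, the columns of $B'$ form a basis of $\im y$, so
$y=B'Z$ for some $Z$. Applying $\beta$ gives $Z=(C')^\tr$.
\end{proof}

\section{The proofs: Symmetrization and concentration}\label{proofs}

Let $G_N$ be the group of linear isometries of $\ell_p^N$ if $p<\infty$, and the group
of $N\times N$ permutation matrices if $p=\infty$. It is compact. The theorem will
follow from the next two statements.

\begin{proposition}[Symmetrization]\label{sym}
For every $\mu\ge1$ and $\vep>0$ there is $\delta>0$ with the following property. For
every $m$ there are $N$ and $J\in\mc E_{N,m}$ such that, if $A,B\in M_{m,k}^k(\mu)$ and
$\omega(\nu(A),\nu(B))\le\delta$, then $\|gJA-JB\|\le\vep$ for some $g\in G_N$.
\end{proposition}

\begin{proposition}[Concentration]\label{conc}
Let $H\subseteq(G_N)^s$ be finite, let $K$ be a compact metric space, and let
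$\kappa,\eta>0$. There is $n$ such that for every $\kappa$-Lipschitz map
$f:(\mc E_{n,N})^s\to K$ there is $R\in(\mc E_{n,N})^s$ for which
$\{f(Rh):h\in H\}$ has diameter at most $\eta$.
\end{proposition}

\subsection{Symmetrization for $p=2$ and $p=\infty$}

\begin{proof}[Proof of Proposition \ref{sym} for $p=2$]
Take $J=\mathrm{Id}$. In the polar decompositions $A=U(A^*A)^{1/2}$ and
$B=V(B^*B)^{1/2}$, the maps $U$ and $V$ are isometric embeddings, so $gU=V$ for some
$g\in G_m$. Then $\|gA-B\|=\|(A^*A)^{1/2}-(B^*B)^{1/2}\|$. Now
$\|A^*A-B^*B\|\le\mu^2(e^{2\delta}-1)$, and the square root is uniformly continuous on
the positive semidefinite $k\times k$ matrices of norm at most $\mu^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym} for $p=\infty$]
Put $\eta:=\vep/(4\mu)$ and $\delta:=\log(1+\eta)$. We regard row vectors as
functionals, with the norm $\|\cdot\|_1$. Let $D$ be a finite $\eta$-dense subset of
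the unit ball of $\ell_1^m$ that contains the unit basis. Let $J$ be a matrix whose
rows $f_0,\dots,f_{N-1}$ list the elements of $D$, with each $f\in D$ repeated
\[
w(f):=(\#D)^{\lfloor(1-\|f\|_1)/\eta\rfloor}
\]
times. Then $J\in\mc E_{N,m}$. Fix $A$ and $B$ as in the statement.

\begin{claim}
If $f\in D$ and $\|f\|_1\ge2\eta$, then there is $f'\in D$ such that
$\|fA-f'B\|_1\le\vep$ and $w(f')\ge\#D\cdot w(f)$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $|fAz|\le(1+\eta)\|f\|_1\|Bz\|_\infty$ for all $z$. By the Hahn--Banach
theorem, there is a row $e$ with $eB=fA$ and $\|e\|_1\le\|f\|_1+\eta$. The multiple of
$e$ by $(\|f\|_1-2\eta)/(\|f\|_1+\eta)$ has norm at most $\|f\|_1-2\eta$ and is within
$3\eta$ of $e$. Choose $f'\in D$ within $\eta$ of this multiple. Then
$\|f'\|_1\le\|f\|_1-\eta$ and $\|fA-f'B\|_1\le\mu\|e-f'\|_1\le4\mu\eta$.
\end{proof}

Consider the bipartite graph on two copies of $\{0,\dots,N-1\}$ in which $i$ on the
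left is joined to $j$ on the right when $\|f_iA-f_jB\|_1\le\vep$. A perfect matching
gives the required permutation matrix $g$. If there is none, then Hall's theorem
provides a set $I$ on the left and a set $I'$ on the right, with no edge between them,
such that $\#I+\#I'>N$. Both sets are nonempty.

Any two rows of norm less than $2\eta$ are joined, so one of the two sets contains no
such row. The roles of $A$ and $B$ being symmetric, we may assume that this set is $I$.
Let $f$ be a row occurring in $I$ with $w(f)$ maximal, and take $f'$ from the Claim.
Then $\#I\le\#D\cdot w(f)\le w(f')$. But all the $w(f')$ copies of $f'$ lie outside
$I'$, so $\#I+\#I'\le N$, a contradiction.
\end{proof}

\subsection{Symmetrization when $p$ is finite and not an even integer}
The idea is that $\nu(A)$ determines how much mass the rows of $A$ put near each
direction, and that tensoring with a harmonic vector erases the way this mass is
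divided among the rows. We write $|a|$ for the Euclidean norm of a row $a\in\F^k$, and
$az:=\sum_ia_iz_i$.

\begin{lemma}\label{fourier}
Let $h:\F^k\setminus\{0\}\to\R$ be smooth and invariant under multiplication by
nonzero scalars. There is a real Schwartz function $\varphi$ on $\F^k$ such that
$|a|^ph(a)=\int|az|^p\varphi(z)\,dz$ for all $a\ne0$.
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_c^\infty(0,\infty)$ with
$\int_0^\infty\chi(t)t^{-p-1}dt=1$, and let $\psi(a):=\chi(|a|)h(a)$, $\psi(0):=0$.
This function is smooth, real, even and compactly supported. By Fourier inversion,
$\psi(a)=\int\cos(\re az)\varphi_0(z)\,dz$ for a real Schwartz function $\varphi_0$.
Since $\psi$ vanishes near $0$, differentiating $\psi(ta)$ at $t=0$ gives
$\int(\re az)^{2j}\varphi_0(z)\,dz=0$ for every $j\ge0$.

Let $j_0$ be the integer with $2j_0<p<2j_0+2$, and let
$r(t):=\cos t-\sum_{j\le j_0}(-1)^jt^{2j}/(2j)!$. Then $r$ is even, it is
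$O(t^{2j_0+2})$ at $0$, and it is $O(t^{2j_0})$ at infinity. So
$b:=\int_0^\infty r(t)t^{-p-1}dt$ converges absolutely, and by Fubini's theorem
\[
|a|^ph(a)=\int_0^\infty\psi(ta)\frac{dt}{t^{p+1}}
=\int_0^\infty\!\!\int r(t\re az)\varphi_0(z)\,dz\,\frac{dt}{t^{p+1}}
=b\int|\re az|^p\varphi_0(z)\,dz.
\]
This settles the real case. If $\F=\C$, replace $a$ by $e^{i\theta}a$ and average over
$\theta$. The left side does not change, and $|\re az|^p$ becomes a constant multiple
of $|az|^p$.
\end{proof}

A \emph{signed permutation} is a permutation of the coordinates followed by
multiplication of each coordinate by a scalar of modulus one. Put
$\Sigma_T:=\sum_{i=1}^T1/i$, and consider the unit vector
\[
v=v^{(T)}:=\big((i\,\Sigma_T)^{-1/p}\big)_{1\le i\le T}\in\ell_p^T.
\]
For $x\in\ell_p^r$, let $x\otimes v:=(x_jv_i)_{j,i}\in\ell_p^{rT}$.

\begin{lemma}\label{embezzle}
Given $r\ge1$ and $\eta>0$, the following holds for all large $T$. For every
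$x,y\in\ell_p^r$ there is a signed permutation $g$ such that
\[
\|g(x\otimes v)-y\otimes v\|_p\le\eta\|x\|_p+\big|\|x\|_p-\|y\|_p\big|.
\]
\end{lemma}

\begin{proof}
The cases $x=0$ and $y=0$ are trivial, and by homogeneity and the triangle inequality
it suffices to treat unit vectors. Let $x^\sharp$ be the decreasing rearrangement of
the moduli of the entries of $x\otimes v$. For $t>0$, the number of pairs $(j,i)$ with
$|x_j|^p/i\ge t$ is at most $\sum_j|x_j|^p/t=1/t$. Hence
$x^\sharp_i\le v'_i:=(i\,\Sigma_T)^{-1/p}$ for $1\le i\le rT$. Using
$(b-a)^p\le b^p-a^p$ for $0\le a\le b$, we obtain
\[
\|v'-x^\sharp\|_p^p\le\|v'\|_p^p-1=\frac{\Sigma_{rT}-\Sigma_T}{\Sigma_T}
\le\frac{\log r}{\Sigma_T}.
\]
The same holds for $y$, so $\|x^\sharp-y^\sharp\|_p\le\eta$ once $T$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym} for the remaining values of $p$]
For a matrix $A$ with rows $a_j\in\F^k$, let $|A|_p:=(\sum_j|a_j|^p)^{1/p}$. Then
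$\|A\|\le k|A|_p$ and $|A|_p\le k\|A\|$. Put $\eta:=\vep/(6k^2\mu)$.

\emph{Choice of $\delta$.} A fine smooth partition of unity on the projective space of
$\F^k$ gives rows $\theta_l$ with $|\theta_l|=1$ and functions $h_l\ge0$ as in
Lemma~\ref{fourier}, for $l<L$, such that $\sum_lh_l=1$ and
\begin{equation}\label{support}
h_l(a)>0\ \text{ implies }\ |a-\zeta\theta_l|\le\eta|a|
\ \text{ for some $\zeta\in\F$ with $|\zeta|=|a|$.}
\end{equation}
Set $h_l(0):=1/L$, and let $\varphi_l$ be given by Lemma~\ref{fourier} for $h_l$. The
mass of $A$ near $\theta_l$ is
\[
w_l(A):=\sum_j|a_j|^ph_l(a_j)=\int\|Az\|_p^p\,\varphi_l(z)\,dz.
\]
Note that $\sum_lw_l(A)=|A|_p^p$. If $A,B\in M_{m,k}^k(\mu)$ and
$\omega(\nu(A),\nu(B))\le\delta$, then
$|\|Az\|_p^p-\|Bz\|_p^p|\le(e^{p\delta}-1)\mu^p\|z\|_p^p$. So we can choose $\delta$,
independently of $m$, in such a way that for all such $A$ and $B$,
\begin{equation}\label{mass}
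\sum_l\big|w_l(A)^{1/p}-w_l(B)^{1/p}\big|^p\le\sum_l|w_l(A)-w_l(B)|\le\eta^p.
\end{equation}

\emph{Choice of $J$.} Given $m$, take $T$ so large that Lemma~\ref{embezzle} holds for
both $r=m$ and $r=L$. Let $N:=mLT$ and $Jz:=z\otimes u_0\otimes v$, where
$u_0\in\ell_p^L$. Clearly $J\in\mc E_{N,m}$.

For a matrix $U$ with rows $U_{jl}\in\F^k$ ($j<m$, $l<L$), let $U\otimes v$ be the
matrix with rows $v_iU_{jl}$. Define
\[
\sigma(U,U'):=\min_g|g(U\otimes v)-U'\otimes v|_p,
\]
where $g$ ranges over the signed permutations of $\ell_p^N$. This is a pseudometric,
and $\sigma(U,U')\le|U-U'|_p$. To $A\in M_{m,k}^k(\mu)$ we associate three such
matrices:
\[
A^0_{jl}:=\begin{cases}a_j&\text{if }l=0,\\0&\text{if }l>0,\end{cases}\qquad
A^1_{jl}:=h_l(a_j)^{1/p}a_j,\qquad
A^2_{jl}:=h_l(a_j)^{1/p}\zeta_{jl}\theta_l.
\]
Here $|\zeta_{jl}|=|a_j|$, and $\zeta_{jl}$ is given by \eqref{support} whenever
$h_l(a_j)>0$. Observe that $JA=A^0\otimes v$. For $A$ and $B$ as in the statement we
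have three estimates.
\begin{enumerate}[$\bullet$]
\item $\sigma(A^0,A^1)\le\eta|A|_p$. Indeed, for fixed $j$, the rows of $A^0$ and of
$A^1$ are multiples of $a_j$, and their coefficients form two unit vectors of
$\ell_p^L$. Apply Lemma~\ref{embezzle} in each of these $m$ blocks.
\item $\sigma(A^1,A^2)\le|A^1-A^2|_p\le\eta|A|_p$, by \eqref{support}.
\item $\sigma(A^2,B^2)\le\eta|A|_p+\eta$. Indeed, for fixed $l$, the rows of $A^2$ and
of $B^2$ are multiples of $\theta_l$, and their coefficients form vectors of $\ell_p^m$
of norms $w_l(A)^{1/p}$ and $w_l(B)^{1/p}$. Apply Lemma~\ref{embezzle} in each of these
$L$ blocks, and then Minkowski's inequality and \eqref{mass}.
\end{enumerate}
The first two estimates also hold for $B$, and $|A|_p,|B|_p\le k\mu$. Therefore
$\sigma(A^0,B^0)\le6k\mu\eta$, and so $\|gJA-JB\|\le6k^2\mu\eta=\vep$ for some
$g\in G_N$.
\end{proof}

\subsection{Concentration}

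\begin{proof}[Proof of Proposition \ref{conc}]
Let $t$ be a large integer. For $g=(g_1,\dots,g_t)\in(G_N)^t$ and $z\in\ell_p^N$, define
\[
R_gz:=
\begin{cases}
t^{-1/p}(g_1z,\dots,g_tz)\in\ell_p^{tN}&\text{if }p<\infty,\\[4pt]
\Big(\frac1t\sum_{i=1}^t(g_iz)_{j_i}\Big)_{j_1,\dots,j_t<N}\in\ell_\infty^{N^t}
&\text{if }p=\infty,
\end{cases}
\]
and let $n$ be $tN$ or $N^t$ accordingly. Then $R_g\in\mc E_{n,N}$. For $p=\infty$, this
is because each coordinate of $R_gz$ is an average of coordinates of $z$, and each
coordinate of $z$ is itself one of these averages.

Let $G:=(G_N)^s$, and define $R_g\in(\mc E_{n,N})^s$ componentwise for $g\in G^t$. We
have $R_gh=R_{gh}$ for $h\in G$, where $gh:=(g_1h,\dots,g_th)$. Put
$D(g,g'):=\frac1t\sum_i\|g_i-g_i'\|$. Since $\|g_i-g_i'\|\le2$,
\begin{equation}\label{holder}
\|R_g-R_{g'}\|\le2D(g,g')^{1/p}\quad\text{if }p<\infty,\qquad
\|R_g-R_{g'}\|\le D(g,g')\quad\text{if }p=\infty.
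\end{equation}

Cover $K$ by closed sets $K_1,\dots,K_r$ of diameter at most $\eta/2$, and give $G^t$
its Haar probability measure. Given $f$, there is $j$ such that the compact set
$S:=\{g:f(R_g)\in K_j\}$ has measure at least $1/r$. Let $u(g)$ be the $D$-distance from
$g$ to $S$. Changing one coordinate $g_i$ changes $u$ by at most $2/t$. So, revealing the
coordinates one at a time, we write $u-\mathbb Eu$ as a sum of $t$ orthogonal martingale
differences bounded by $2/t$. Since $u$ vanishes on $S$,
\[
\frac4t\ge\Var u=\frac12\iint(u(g)-u(g'))^2\,dg\,dg'\ge\frac1r\,\mathbb Eu^2.
\]
The Haar measure is invariant, so $\mathbb E\sum_{h\in H}u(gh)^2\le4r\,\#H/t$. Hence
there is $g$ such that $u(gh)\le2\sqrt{r\,\#H/t}$ for all $h\in H$. By \eqref{holder},
if $t$ is large enough in terms of $r$, $\#H$, $\kappa$, $\eta$ and $p$, then every
$f(R_gh)$ with $h\in H$ is within $\eta/4$ of $K_j$. Take $R:=R_g$.
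\end{proof}

\subsection{Extrinsic metrics and Ramsey factors}
We now treat the three settings together. We identify $J\in\mc E_{N,m}$ with the
$s$-tuple all of whose components equal $J$, and for $x,y\in X_m$ we define
\[
\rho_J(x,y):=\min_{g\in(G_N)^s}d(gJx,Jy).
\]
Since $(G_N)^s$ is a group acting on $X_N$ by type-preserving isometries, $\rho_J$ is a
pseudometric, and
\begin{equation}\label{sandwich}
\partial(\pi(x),\pi(y))\le\rho_J(x,y)\le d(x,y).
\end{equation}

\begin{lemma}\label{transfer}
Let $\eta>0$.
\begin{enumerate}[a)]
\item For every bounded $Q_0\subseteq Q$ there is $\delta>0$ with the following
property. For every $m$ there are $N$ and $J\in\mc E_{N,m}$ such that
$\rho_J(x,y)\le\eta$ whenever $x,y\in X_m$, $\pi(x)\in Q_0$ and
$\omega(\pi(x),\pi(y))<\delta$.
\item For every finite $F\subseteq X$ and all large $m$ there are $N$ and
$J\in\mc E_{N,m}$ such that $\rho_J(x,y)\le\partial(\pi(x),\pi(y))+\eta$ for all
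$x,y\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
a): Take $\mu$ from \eqref{bounded}, and let $\kappa$ be a Lipschitz constant of $\Phi$
on $P(3\mu)$. Let $\delta\le1$ and $J$ be given by Proposition~\ref{sym} for $3\mu$ and
$\eta/\kappa$. Write $x=\Phi(\mbf A)$ with $\mbf A\in P(\mu)$. By \eqref{lift} and the
definition of the quotient metric, $y=\Phi(\mbf B)$ with
$\omega(\nu(\mbf A),\nu(\mbf B))<\delta$. In particular $\mbf B\in P(3\mu)$. Applying
Proposition~\ref{sym} to each component gives $g\in(G_N)^s$ with
$\|gJ\mbf A-J\mbf B\|\le\eta/\kappa$, and then $d(gJx,Jy)\le\eta$.

b): For each pair $x,y\in F$ choose $x',y'\in X$, of the same types as $x$ and $y$, with
$d(x',y')\le\partial(\pi(x),\pi(y))+\eta/3$. Let $m$ be so large that $X_m$ contains all
these objects, and take $J$ from a) for $Q_0=\pi(F)$ and $\eta/3$. Then
$\rho_J(x,y)\le\rho_J(x,x')+d(x',y')+\rho_J(y',y)\le\partial(\pi(x),\pi(y))+\eta$.
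\end{proof}

\begin{proof}[Proof of i) of Theorem \ref{main}]
Clearly $\partial$ is symmetric and vanishes on the diagonal. By
Lemma~\ref{transfer}~b) and \eqref{sandwich}, on any three objects
$\partial(\pi(\cdot),\pi(\cdot))$ is a limit of pseudometrics, so $\partial$ satisfies the
triangle inequality.

Let $q$ range over a bounded set $Q_0$, and let $q'$ range over all of $Q$. If
$\omega(q,q')$ is small, then so is $\partial(q,q')$, by Lemma~\ref{transfer}~a) and
\eqref{sandwich}. Conversely, take $\mu$ from \eqref{bounded}, and let $0<\vep<1/\mu$. If
$\partial(q,q')$ is small enough, then by Lemma~\ref{perturb}~b) the types $q$ and $q'$
are those of $\Phi(\mbf A)$ and $\Phi(\mbf B)$, where $\mbf A\in P(\mu)$ and
$\|\mbf A-\mbf B\|\le\vep$. Corresponding components satisfy
$|\|Bz\|_p-\|Az\|_p|\le\mu\vep\|Az\|_p$, so $\omega(q,q')\le-s\log(1-\mu\vep)$. Both
implications are uniform in $q\in Q_0$ and $q'\in Q$. They show that $\partial$ separates
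points, that it induces the topology of $\omega$, and that the two metrics are uniformly
equivalent on $Q_0$.
\end{proof}

\begin{proof}[Proof of ii) of Theorem \ref{main}]
Fix $Q_0$, $m$, $\vep$ and $K$. The set $Q_0$ is totally bounded for $\omega$, hence for
$\partial$ by i).

\begin{claim}
There is $0<\eta\le\vep/10$ such that every map $\phi:Q_0\to K$ satisfying
$d_K(\phi(q),\phi(q'))\le\partial(q,q')+4\eta$ for all $q,q'$ is uniformly within
$\vep/2$ of a coloring of $(Q_0,\partial)$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there are counterexamples $\phi_i$ for a sequence $\eta_i\to0$. A cluster point
$\phi$ of $(\phi_i)_i$ in the compact space $K^{Q_0}$ is $1$-Lipschitz. For infinitely
many $i$, the map $\phi_i$ is within $\vep/8$ of $\phi$ on a fixed finite
$\vep/8$-dense subset of $Q_0$, and hence within $3\vep/8+4\eta_i$ of $\phi$ everywhere.
For large $i$ this is a contradiction.
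\end{proof}

Let $Y:=\pi^{-1}(Q_0)$, and take $\mu$ from \eqref{bounded}. By Lemma~\ref{perturb}~a),
the set $Y\cap X_m$ is totally bounded. So we can choose a finite $F\subseteq Y$ such that
$F\cap X_m$ is $\eta$-dense in $Y\cap X_m$ and $\pi(F)$ is $\eta$-dense in
$(Q_0,\partial)$. Lemma~\ref{transfer}~b) gives $m'\ge m$ with $F\subseteq X_{m'}$, an
embedding $J\in\mc E_{N,m'}$, and elements $h_{xy}\in(G_N)^s$ such that
\[
d(h_{xy}Jx,Jy)\le\partial(\pi(x),\pi(y))+\eta\qquad(x,y\in F).
\]
Let $H$ consist of the identity and all the $h_{xy}$. Give $K^F$ the maximum metric. For
any $n$ and any coloring $c:X_n\cap Y\to K$, the map
\[
f:(\mc E_{n,N})^s\to K^F,\qquad f(S):=(c(SJx))_{x\in F},
\]
is $\kappa$-Lipschitz, where $\kappa$ is $\mu$ times a Lipschitz constant of $\Phi$ on
$P(\mu)$. Let $n$ be given by Proposition~\ref{conc} for $H$, $K^F$, $\kappa$ and $\eta$.
We show that this $n$ is as required.

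Given $c$, choose $S$ such that $f(SH)$ has diameter at most $\eta$, and put $R:=SJ$. For
$x,y\in F$,
\begin{equation}\label{finite}
d_K(c(Rx),c(Ry))\le d_K(c(SJx),c(Sh_{xy}Jx))+d(h_{xy}Jx,Jy)
\le\partial(\pi(x),\pi(y))+2\eta.
\end{equation}
For each $q\in Q_0$ choose $x_q\in F$ with $\partial(\pi(x_q),q)\le\eta$, and set
$\phi(q):=c(Rx_q)$. By \eqref{finite} and the Claim, $\phi$ is within $\vep/2$ of a
coloring $\widetilde c:(Q_0,\partial)\to K$.

Finally, let $x\in Y\cap X_m$ and $q:=\pi(x)$, and choose $x'\in F$ with
$d(x,x')\le\eta$. Then $\partial(\pi(x'),\pi(x_q))\le2\eta$, so by \eqref{finite},
\[
d_K(c(Rx),\widetilde c(q))\le d(x,x')+d_K(c(Rx'),c(Rx_q))+\frac\vep2
\le5\eta+\frac\vep2\le\vep.
\]
Thus $\widetilde c$ and the restriction of $R$ to $\ell_p^m$ satisfy the conclusion.
\end{proof}

\begin{remark}
For full rank matrices and $Q_0=\{\|\cdot\|_p\}$, part ii) is the approximate Ramsey
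property of the class $\{\ell_p^n\}_n$. In particular, the case $p=\infty$, obtained in
\cite{BLLM2} from the dual Ramsey theorem, follows from Hall's theorem and a variance
estimate. The exclusion of $p=4,6,8,\dots$ was used only in the choice of $j_0$ in
Lemma~\ref{fourier}.
\end{remark}

\end{document}
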